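\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Push}{Push}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\REH}{\overline{EH}}
\newcommand{\REG}{\overline{E\Gamma}}

\begin{document}

\title[Gambaudo--Ghys construction and polarization]{Injectivity of the Gambaudo--Ghys construction by polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kimura's theorem that the Gambaudo--Ghys construction embeds the reduced exact bounded cohomology of the braid group $B_3$ into that of the group of area-preserving diffeomorphisms of the disk. The proof is an inclusion--exclusion over eight area forms. It needs neither a case analysis nor a limit, and it gives injectivity on unreduced bounded cohomology as well. The same argument applies to the other compact oriented surfaces.
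\end{abstract}

\maketitle

\section{Introduction}

Let $\DD$ be the closed unit disk with an area form $\omega$, normalized to have total area $1$. We write $\G$ for the group of $\omega$-preserving diffeomorphisms of $\DD$ with compact support in the interior. Gambaudo and Ghys \cite{GG} obtained quasimorphisms on $\G$ by averaging the signature of the braid traced out by $m$ points. Brandenbursky \cite{Bra11} extended the averaging to all homogeneous quasimorphisms on the pure braid group $P_m$, and Ishida \cite{Ish} showed that it is injective on those coming from the full braid group $B_m$. Following Brandenbursky and Marcinkowski \cite{BM}, Kimura \cite{Kim} defined a map
\[ \Gamma_b \colon H_b^n(B_m) \to H_b^n(\G) \]
on bounded cohomology in every degree. His main theorem \cite[Theorem 1.1]{Kim} says that for $m=3$ the induced map $\REG_b$ on reduced exact bounded cohomology is injective. (The definitions are recalled in Sections \ref{sec:prelim} and \ref{sec:GG}.) We give a simpler proof, which yields the following stronger statement.

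\begin{thm}\label{thm:main}
Let $n\geq 2$. The map $\Gamma_b\colon H_b^n(B_3)\to H_b^n(\G)$ is injective, and $\|u\|\leq 29\,\|\Gamma_b(u)\|$ for all $u \in H_b^n(B_3)$. In particular, $\REG_b\colon \REH_b^n(B_3)\to\REH_b^n(\G)$ is injective.
\end{thm}

The first assertion of the next corollary is due to Kimura. The second uses injectivity before reduction.

\begin{cor}\label{cor:disk}
The space $\REH_b^3(\G)$ has uncountable dimension. The classes of seminorm zero form an infinite-dimensional subspace of $H_b^3(\G)$.
\end{cor}

The proof in \cite{Kim} uses homomorphisms $\rho_\epsilon\colon P_3\to\G$ adapted to three regions that fill the disk up to area $\epsilon$. It computes the braids for each of the ten ways to distribute three points among these regions, discards nine of them by amenability, estimates the remaining configurations, and lets $\epsilon\to0$. The higher-degree results of Nitsche \cite{Nit} and Brandenbursky \cite{Bra26a} also pass through a limit in reduced cohomology.

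We instead fix three small disks and a group of diffeomorphisms that are the identity on them. This group still preserves the area form after we add a unit of mass inside any of the disks. By Moser's theorem, each of the eight resulting forms is equivalent to a multiple of $\omega$. In the alternating sum of the eight averages, all configurations cancel except those with exactly one point in each small disk. Thus we never need to know the braids of the other configurations.

Several ingredients come from earlier work. Detecting classes on a free group of point-pushing maps is the strategy of \cite{BM}, and the use of $P_3\cong F_2\times\ZZ$ is from \cite{Kim}. Treating the average as a polynomial in the areas of disks goes back to Ishida \cite{Ish}; see also \cite{BMent}. The closest precedent is Brandenbursky's injectivity proof for quasimorphisms on nonorientable surfaces \cite{Bra26b}. It conjugates to invariant densities that have most of their mass in small disks, and detects a braid by a mixed coefficient of a polynomial. What we add is the observation that the classical polarization identity extracts this coefficient exactly, at the level of measures. This gives an identity in unreduced bounded cohomology of every degree (Lemma \ref{lem:key}).

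The argument needs no new construction on other surfaces. For a compact connected oriented surface $\Sigma$ with an area form, let $\G_\Sigma$ be the identity component of the group of area-preserving diffeomorphisms supported in the interior. Let $K(\Sigma,m)$ be the group of mapping classes of $\Sigma$ with $m$ marked points that become trivial when the points are forgotten.

\begin{thm}\label{thm:surface}
Let $m=\max\{1,\,2+\chi(\Sigma)\}$ and $n\geq2$. The Gambaudo--Ghys map $\Gamma_b^\Sigma\colon H_b^n(K(\Sigma,m))\to H_b^n(\G_\Sigma)$ is injective, and so is the induced map on $\REH_b^n$. Moreover, Corollary \ref{cor:disk} holds for $\G_\Sigma$.
\end{thm}

For $\chi(\Sigma)\geq0$, the statements on $\REH_b^n$ are those of \cite[Theorem 1.3 and Corollary 1.4]{Kim}. For $\chi(\Sigma)<0$, the statement on the dimension of $\REH_b^3$ is due to \cite{BM}.

\section{Preliminary}\label{sec:prelim}

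\subsection{Bounded cohomology of groups}

For a discrete group $G$, let $C_b^n(G)$ be the space of bounded functions $c\colon G^{n+1}\to\RR$ that are \emph{homogeneous}, that is, invariant under simultaneous right multiplication of the arguments. With the differential
\[ \delta c(g_0,\dots,g_{n+1})=\sum_{j=0}^{n+1}(-1)^jc(g_0,\dots,\widehat{g_j},\dots,g_{n+1}), \]
these spaces compute the bounded cohomology $H_b^n(G)$. The supremum norm induces a seminorm $\|\cdot\|$ on $H_b^n(G)$, which pullback by a homomorphism does not increase. A class is \emph{exact} if it vanishes in ordinary cohomology. The space of exact classes modulo those of seminorm zero is denoted by $\REH_b^n(G)$.

\begin{thm}[{\cite[pp.~39--40]{Gromov}}]\label{thm:gromov}
Let $N$ be a normal subgroup of $G$ and let $n\geq1$.
\begin{enumerate}
\item If $G/N$ is amenable, the restriction $H_b^n(G)\to H_b^n(N)$ is injective and isometric.
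\item If $N$ is amenable, the pullback $H_b^n(G/N)\to H_b^n(G)$ is an isometric isomorphism.
\end{enumerate}
\end{thm}

Part (2) and the next theorem serve only for the consequences in degree three.

\begin{thm}[\cite{FPS,FFPS}]\label{thm:hyp}
For a non-elementary hyperbolic group $G$, the space $\REH_b^3(G)$ has uncountable dimension, and the classes of seminorm zero form an infinite-dimensional subspace of $H_b^3(G)$.
\end{thm}

\subsection{Braid groups}

Let $X$ be the space of ordered $m$-tuples of distinct interior points of $\DD$, with a base point $z=(z_1,\dots,z_m)$. Then $P_m=\pi_1(X)$ is a normal subgroup of finite index in $B_m=\pi_1(X/\Sym_m)$. We compose paths from right to left and regard them up to homotopy with fixed endpoints.

Call a braid a \emph{push} if it moves one point $z_i$ once around a smooth simple closed curve in the interior that avoids the other points, which stay fixed. Artin's generators of $P_m$ are pushes, so finitely many pushes generate $P_m$. We also recall that $P_3\cong F_2\times\ZZ$, where $F_2$ is free of rank two. See \cite[Chapter 1]{Birman} and \cite[Chapter 9]{FM}.

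\subsection{Area forms}

We identify a non-negative $2$-form with the measure it defines. We use Moser's theorem in the version that allows a boundary.

\begin{thm}[\cite{Moser,Banyaga}]\label{thm:moser}
Let $\omega$ and $\omega'$ be positive area forms of equal total area on a compact connected oriented surface. There is a smooth isotopy $\{f_s\}_{0\leq s\leq1}$, fixing the boundary pointwise, such that $f_0=\id$ and $f_s^*\omega=(1-s)\omega+s\omega'$.
\end{thm}

\section{Generalized Gambaudo--Ghys construction}\label{sec:GG}

\subsection{The braid $\gamma$}

Let $\D\supset\G$ be the group of all diffeomorphisms of $\DD$ that fix the boundary pointwise. It acts diagonally on $X$. For $g\in\D$ and $x\in X$, choose an isotopy $\{g_t\}$ in $\D$ from $\id$ to $g$, and let $\tau(g,x)$ be the path $t\mapsto g_tx$. Its homotopy class does not depend on the isotopy, because $\D$ is contractible \cite{Smale}.

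For $x$ in an open subset of full measure, the straight path $p_x(t)=(1-t)z+tx$ lies in $X$. Put
\[ \gamma(g,x)=p_{gx}^{-1}\,\tau(g,x)\,p_x\in P_m . \]
For each $g$, this function of $x$ is defined and locally constant on an open set of full measure. Concatenating isotopies shows that, for almost every $x$,
\begin{equation}\label{eq:cocycle}
\gamma(gh,x)=\gamma(g,hx)\,\gamma(h,x).
\end{equation}

\subsection{The maps $\Gamma_\nu$ and $\Gamma_b$}

Let $G$ be a subgroup of $\D$, and let $\nu$ be a finite, absolutely continuous, $G$-invariant measure on $X$. For $c\in C_b^n(B_m)$, consider the bounded function on $G^{n+1}$ given by
\begin{equation}\label{eq:transfer}
(g_0,\dots,g_n)\mapsto\int_X c\bigl(\gamma(g_0,x),\dots,\gamma(g_n,x)\bigr)\,d\nu(x).
\end{equation}
It is homogeneous by \eqref{eq:cocycle} and the invariance of $\nu$, and the construction commutes with $\delta$. We obtain a map
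\[ \Gamma_\nu\colon H_b^n(B_m)\to H_b^n(G), \]
which depends linearly on $\nu$.

Kimura's map $\Gamma_b$ is the case $G=\G$, $\nu=\omega^{\otimes m}$. It does not increase the seminorm. For $g\in\G$, the function $\gamma(g,\cdot)$ takes finitely many values off a null set \cite[Lemma 2.1]{BMent}, so \eqref{eq:transfer} also makes sense for unbounded $c$. Hence $\Gamma_b$ preserves exactness and induces $\REG_b$. This finiteness is needed only to define $\REG_b$.

The following standard lemma says that the choice of the paths $p_x$ is immaterial (compare \cite[Section 3]{Nit}).

\begin{lem}\label{lem:paths}
For any measurable $\beta\colon X\to B_m$, replacing $\gamma(g,x)$ in \eqref{eq:transfer} by $\beta(gx)\gamma(g,x)\beta(x)^{-1}$ does not change $\Gamma_\nu$.
\end{lem}

\begin{proof}
Let $c$ be a bounded $n$-cocycle. Write $a_j=\gamma(g_j,x)$ and $b_j=\beta(g_jx)a_j$. Since $c$ is homogeneous, the new integrand is $c(b_0,\dots,b_n)$. Define a bounded function by
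\[ k(g_0,\dots,g_{n-1})=\sum_{j=0}^{n-1}(-1)^j\int_X c(a_0,\dots,a_j,b_j,\dots,b_{n-1})\,d\nu(x). \]
Replacing every $g_j$ by $g_jh$ has the effect of evaluating all $a_j$ and $b_j$ at $hx$ and multiplying them on the right by $\gamma(h,x)$. So $k$ is homogeneous. Since $\delta c=0$, the usual prism identity gives
\[ \delta k(g_0,\dots,g_n)=\int_X\bigl(c(b_0,\dots,b_n)-c(a_0,\dots,a_n)\bigr)\,d\nu(x). \qedhere \]
\end{proof}

\section{Proof of main result}\label{sec:proof}

Theorem \ref{thm:main} follows from an identity that holds for any number of strands. Throughout, $S$ runs over the subsets of $\{1,\dots,m\}$.

\begin{lem}\label{lem:key}
There are a subgroup $\HH\leq\G$, a homomorphism $\pi\colon\HH\to B_m$ with image $P_m$, and homomorphisms $\rho_S\colon\HH\to\G$ such that
\[ \sum_S(-1)^{m-|S|}(1+|S|)^m\,\rho_S^*\Gamma_b(u)=m!\,\pi^*u \]
for every $u\in H_b^n(B_m)$.
\end{lem}

We first derive the results on the disk from this lemma.

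\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m=3$, and let $F$ be the factor $F_2$ of $P_3\cong F_2\times\ZZ$. Since $F$ is free and $\pi(\HH)=P_3$, there is a homomorphism $\lambda\colon F\to\HH$ such that $\pi\circ\lambda$ is the inclusion of $F$. Pulling back the identity of Lemma \ref{lem:key} by $\lambda$ gives
\[ 6\,u|_F=\sum_S(-1)^{3-|S|}(1+|S|)^3\,(\rho_S\circ\lambda)^*\Gamma_b(u). \]
By Theorem \ref{thm:gromov}(1), applied to $F\lhd P_3$ and $P_3\lhd B_3$, the restriction $u\mapsto u|_F$ is injective and isometric. Hence $\Gamma_b$ is injective, and
\[ 6\,\|u\|\leq(1+3\cdot2^3+3\cdot3^3+4^3)\,\|\Gamma_b(u)\|=170\,\|\Gamma_b(u)\|. \]
In particular, $\|\Gamma_b(u)\|=0$ forces $\|u\|=0$, so $\REG_b$ is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disk}]
The quotient of $B_3$ by its center is the non-elementary hyperbolic group $PSL(2,\ZZ)$. Pullback preserves exactness, so Theorem \ref{thm:gromov}(2) shows that both conclusions of Theorem \ref{thm:hyp} hold for $B_3$. Theorem \ref{thm:main} carries them over to $\G$, since $\Gamma_b$ does not increase the seminorm.
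\end{proof}

It remains to prove Lemma \ref{lem:key}.

\subsection{Construction of $\pi$}\label{sec:pi}

Consider a push of $z_i$ along a curve $C$. Choose a thin annular neighborhood of $C$, away from the boundary and the other base points, with coordinates $(\theta,r)\in\RR/\ZZ\times(-a,a)$ in which $C=\{r=0\}$ and $\omega=d\theta\wedge dr$. (If $\omega=w\,d\theta\wedge dr$ in some tubular coordinates, replace $r$ by $\int_0^rw(\theta,r')\,dr'$ and shrink the annulus.) Let $\varphi$ be a smooth compactly supported function on $(-a,a)$ that equals $1$ near $0$. The flow
\[ (\theta,r)\mapsto(\theta+t\varphi(r),r), \]
extended by the identity, lies in $\G$. For $0\leq t\leq1$ it traces the given push on $z$, and its time-one map is the identity near every $z_j$.

Do this for finitely many pushes that generate $P_m$, and let $\HH$ be the group generated by the time-one maps. There are disjoint small closed disks $U_1,\dots,U_m$ in the interior, centered at $z_1,\dots,z_m$, on which every element of $\HH$ is the identity. As $\HH$ fixes $z$, the formula $\pi(h)=\tau(h,z)$ defines a homomorphism. Its image is $P_m$.

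For each $i$, fix a smooth non-negative $2$-form $\eta_i$ of integral $1$ supported in $U_i$. These forms are $\HH$-invariant. Hence so are the area forms
\[ \omega_S=\omega+\sum_{i\in S}\eta_i \]
and the measure
\[ \mu=\sum_{\sigma\in\Sym_m}\eta_{\sigma(1)}\otimes\dots\otimes\eta_{\sigma(m)} \]
on $X$. From now on, $\Gamma_\nu$ is taken with $G=\HH$.

\begin{lem}\label{lem:pi}
We have $\Gamma_\mu(u)=m!\,\pi^*u$.
\end{lem}

\begin{proof}
The measure $\mu$ has mass $m!$ and is carried by the set $V$ of configurations with one point in each $U_i$. For $x\in V$, let $q_x$ be the path in $X/\Sym_m$ that moves each $z_i$ radially to the point of $x$ lying in $U_i$. Every $h\in\HH$ fixes this path pointwise. So, for an isotopy $\{h_t\}$ from $\id$ to $h$, the square $(s,t)\mapsto h_t(q_x(s))$ shows that
\[ q_x^{-1}\,\tau(h,x)\,q_x=\pi(h). \]
Put $\beta(x)=q_x^{-1}p_x\in B_m$ on $V$, and $\beta=e$ elsewhere. For $\mu$-almost every $x$, we have $hx=x$ and thus $\beta(hx)\gamma(h,x)\beta(x)^{-1}=\pi(h)$. Now apply Lemma \ref{lem:paths}.
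\end{proof}

\subsection{Construction of $\rho_S$}\label{sec:rho}

Apply Theorem \ref{thm:moser} to $\omega$ and $\omega'=\omega_S/(1+|S|)$, and let $f=f_1\in\D$. Each $h\in\HH$ preserves $f_s^*\omega=(1-s)\omega+s\omega'$ and is the identity near the boundary. Therefore $s\mapsto f_shf_s^{-1}$ is a path in $\G$. We define $\rho_S(h)=fhf^{-1}$.

\begin{lem}\label{lem:rho}
We have $(1+|S|)^m\rho_S^*\Gamma_b(u)=\Gamma_{\omega_S^{\otimes m}}(u)$.
\end{lem}

\begin{proof}
Let $u=[c]$. The substitution $y=fx$, with $f^*\omega=\omega_S/(1+|S|)$, shows that the left side is represented by
\[ (h_0,\dots,h_n)\mapsto\int_Xc\bigl(\gamma(\rho_S(h_0),fx),\dots,\gamma(\rho_S(h_n),fx)\bigr)\,d\omega_S^{\otimes m}(x). \]
Applying \eqref{eq:cocycle} to both sides of $\rho_S(h)f=fh$ gives
\[ \gamma(\rho_S(h),fx)=\gamma(f,hx)\,\gamma(h,x)\,\gamma(f,x)^{-1}. \]
The claim is therefore Lemma \ref{lem:paths} with $\beta=\gamma(f,\cdot)$.
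\end{proof}

\subsection{Proof of the key lemma}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We use the polarization identity
\begin{equation}\label{eq:polar}
\sum_S(-1)^{m-|S|}\,\omega_S^{\otimes m}=\mu .
\end{equation}
To check it, put $\eta_0=\omega$ and expand the products. A term $\eta_{k_1}\otimes\dots\otimes\eta_{k_m}$ occurs in $\omega_S^{\otimes m}$ exactly when $S$ contains $T=\{k_1,\dots,k_m\}\setminus\{0\}$. Its total coefficient is $\sum_{S\supseteq T}(-1)^{m-|S|}$. This equals $1$ if $|T|=m$, that is, if $(k_1,\dots,k_m)$ is a permutation of $(1,\dots,m)$, and it equals $0$ otherwise.

Since $\Gamma_\nu$ is linear in $\nu$, Lemma \ref{lem:rho}, identity \eqref{eq:polar} and Lemma \ref{lem:pi} give
\begin{align*}
\sum_S(-1)^{m-|S|}(1+|S|)^m\rho_S^*\Gamma_b(u)
&=\sum_S(-1)^{m-|S|}\,\Gamma_{\omega_S^{\otimes m}}(u)\\
&=\Gamma_\mu(u)=m!\,\pi^*u. \qedhere
\end{align*}
\end{proof}

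\begin{remark}
A surjective homomorphism induces an injection on $H_b^2$ \cite{Bou}. So Lemma \ref{lem:key} and Theorem \ref{thm:gromov}(1) also recover Ishida's injectivity in degree two for every $m$. We make no injectivity claim for the disk when $m\geq4$ and $n\geq3$.
\end{remark}

\section{The case of other surfaces}

Let $\omega$ be an area form of total area $1$ on $\Sigma$. Now $X$ denotes the ordered configuration space of $m$ interior points of $\Sigma$, with braid groups $P_m(\Sigma)\lhd B_m(\Sigma)$. Let $\D$ be the identity component of the group of diffeomorphisms fixing $\partial\Sigma$ pointwise. Mapping classes are also taken relative to $\partial\Sigma$. The Birman exact sequence provides a surjection
\[ \Push\colon B_m(\Sigma)\to K=K(\Sigma,m), \]
whose kernel consists of the braids traced on $z$ by loops in $\D$ \cite[Chapter 4]{Birman}. The subgroup $P=\Push(P_m(\Sigma))$ is normal and of finite index in $K$.

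Choose paths $p_x$ from $z$ to almost every $x\in X$, with homotopy classes depending measurably on $x$. Define $\gamma(g,x)\in K$ by applying $\Push$ to the loop of Section \ref{sec:GG}. The description of the kernel shows that $\gamma(g,x)$ is independent of the isotopy, so \eqref{eq:cocycle} holds. Formula \eqref{eq:transfer}, with $G=\G_\Sigma$ and $\nu=\omega^{\otimes m}$, defines $\Gamma_b^\Sigma$. Lemma \ref{lem:paths} holds with the same proof, so this map does not depend on the paths and is the one considered in \cite[Section 5]{Kim}. It preserves exactness, again by \cite[Lemma 2.1]{BMent}.

\begin{lem}\label{lem:keysurface}
Lemma \ref{lem:key} holds with $\G_\Sigma$, $K$, $P$, $\Gamma_b^\Sigma$ in place of $\G$, $B_m$, $P_m$, $\Gamma_b$.
\end{lem}

\begin{proof}
Finitely many pushes generate $P_m(\Sigma)$, by induction on $m$. Indeed, the kernel of the map $P_m(\Sigma)\to P_{m-1}(\Sigma)$ that forgets $z_m$ is the image of $\pi_1(\Sigma\setminus\{z_1,\dots,z_{m-1}\},z_m)$ \cite[Chapter 1]{Birman}, which is generated by finitely many simple loops. Also, a push in $P_{m-1}(\Sigma)$ lifts to a push once its curve is moved off $z_m$.

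The flows of Section \ref{sec:pi} lie in $\G_\Sigma$, so $\HH\leq\G_\Sigma$. The path $f_shf_s^{-1}$ of Section \ref{sec:rho} then shows that $\rho_S(h)\in\G_\Sigma$. The rest of the proof is unchanged, with the $U_i$ taken to be coordinate disks and every braid replaced by its image under $\Push$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
The groups involved are well known; see \cite{Birman,FM} and, for the annulus, \cite{KP}.
\begin{itemize}
\item For the disk ($m=3$) and the annulus ($m=2$), the group $K$ has finite index in $B_3$, and $P\cong P_3\cong F_2\times\ZZ$.
\item For the sphere ($m=4$) and the torus ($m=2$), we have $P\cong F_2$.
\item If $\chi(\Sigma)<0$ ($m=1$), then $K=P\cong\pi_1(\Sigma)$.
\end{itemize}
In each case $F=[P,P]$ is free, because it is a subgroup of a free group or the fundamental group of a noncompact surface. Thus the inclusion of $F$ lifts through $\pi$. By Theorem \ref{thm:gromov}(1), restriction from $K$ to $P$ and then to $F$ is injective and isometric. As in the proof of Theorem \ref{thm:main}, Lemma \ref{lem:keysurface} shows that $\Gamma_b^\Sigma$ is injective and that
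\[ m!\,\|u\|\leq\sum_S(1+|S|)^m\,\|\Gamma_b^\Sigma(u)\|. \]
This inequality gives injectivity on $\REH_b^n$.

Finally, in the first case $K$ is a central extension of a finite-index subgroup of $PSL(2,\ZZ)$, and in the other cases $K$ is itself non-elementary hyperbolic. So the proof of Corollary \ref{cor:disk} applies to $\G_\Sigma$.
\end{proof}

\end{document}
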